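\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of the Nelson--Nguyen Conjecture]{Optimal Subspace Embeddings:\\
A Short Proof of the Nelson--Nguyen Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
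We give a short, self-contained proof that the OSNAP matrix with
$O(d/\varepsilon^2)$ rows and $O(\log(d)/\varepsilon)$ non-zeros per column is an
oblivious subspace embedding, for every $\varepsilon\in(0,1)$. This was conjectured
by Nelson and Nguyen [FOCS 2013], shown up to sub-polylogarithmic factors by
Chenakkod, Derezi\'nski and Dong [SODA 2026], and proved in full by Heidary [2026].

The argument applies the embedding to vectors that are low-degree functions of the
embedding itself, and splits the image into two terms. One term nearly preserves the
mean square and the other is small. Each is estimated by expanding a square and
exchanging two commuting projections. No decoupling, coupling or matrix concentration
inequality is used.
\end{abstract}

\maketitle

\section{Introduction.}

Many algorithms for a tall matrix $A\in\R^{n\times d}$ begin by compressing it to
$\Pi A$, where $\Pi\in\R^{m\times n}$ is random and $m\ll n$. Writing $|\cdot|$ for
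Euclidean length, we call $\Pi$ a \emph{subspace embedding} for $A$ if
\begin{equation}\label{eq:se}
 (1-\varepsilon)|Ax|\le|\Pi Ax|\le(1+\varepsilon)|Ax|\qquad\text{for all }x\in\R^d .
\end{equation}
A distribution that achieves \eqref{eq:se} with high probability for each fixed $A$ is
an \emph{oblivious subspace embedding} (OSE). Such distributions underlie fast methods
for regression and low-rank approximation \cite{Sar06,Woo14}.

Two parameters govern the cost. The number of rows $m$ is the size of the compressed
problem, and the number $s$ of non-zeros per column is the work per entry of $A$ needed
to form it. CountSketch has $s=1$, at the price of $m=O(d^2/\varepsilon^2)$
\cite{CW13,MM13,NN13}. Nelson and Nguyen predicted that a logarithmic number of
non-zeros already brings $m$ down to the optimal order.

\begin{conjecture}[Nelson and Nguyen \cite{NN13}]\label{c:nn}
Dimension $m=O(d/\varepsilon^2)$ and sparsity $s=O(\log(d)/\varepsilon)$ suffice for an
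OSE with failure probability $d^{-O(1)}$, whatever the values of $n\ge d$ and
$\varepsilon\in(0,1)$.
\end{conjecture}

Table~\ref{tab} summarizes the history. Cohen \cite{Coh16} reached the predicted
sparsity with an extra logarithm in the dimension. The predicted dimension was reached
in \cite{CDDR24,CDD25}, with extra logarithms in the sparsity, through the universality
theory of Brailovskaya and van Handel \cite{BvH24}. Chenakkod, Derezi\'nski and Dong
\cite{CDD26} then combined universality with iterative decoupling, and came within a
factor $\log^{o(1)}(d)$ of both targets for $\varepsilon\ge d^{-O(1)}$. Heidary
\cite{Hei26} recently proved the conjecture by an operator method on a Fock space.

\begin{table}[ht]\centering
\caption{Bounds for sparse embeddings, with constant factors omitted.}\label{tab}
\begin{tabular}{l||c|c}
 & Dimension $m$ & Sparsity $s$\\ \hline\hline
CountSketch \cite{CW13,MM13,NN13} & $d^2/\varepsilon^2$ & $1$\\
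Nelson \& Nguyen \cite{NN13} & $d\log^8(d)/\varepsilon^2$ & $\log^3(d)/\varepsilon$\\
Cohen \cite{Coh16} & $d\log(d)/\varepsilon^2$ & $\log(d)/\varepsilon$\\
Chenakkod et al.\ \cite{CDDR24} & $d/\varepsilon^2$ & $\log^4(d)/\varepsilon^6$\\
Chenakkod et al.\ \cite{CDD25} & $d/\varepsilon^2$ & $\log^2(d)/\varepsilon+\log^3(d)$\\
Chenakkod et al.\ \cite{CDD26} & $d\log^{o(1)}(d)/\varepsilon^2$ & $\log^{1+o(1)}(d)/\varepsilon$\\ \hline
Heidary \cite{Hei26}; \textbf{reproved here} & $d/\varepsilon^2$ & $\log(d)/\varepsilon$
\end{tabular}
\end{table}

\subsection{Our Results.}

The contribution of this paper is an elementary proof of Conjecture~\ref{c:nn}. In
particular, it proves the main theorem of \cite{CDD26} without the sub-polylogarithmic
factors and without the restriction on $\varepsilon$.

\begin{theorem}[Nelson--Nguyen conjecture]\label{t:main}
Fix $c>0$. For all $n\ge d\ge2$ and $\varepsilon\in(0,1)$ there is a random
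$\Pi\in\R^{m\times n}$, with $m=O(d/\varepsilon^2)$ and $O(\log(d)/\varepsilon)$
non-zeros per column, such that each $A\in\R^{n\times d}$ satisfies \eqref{eq:se} with
probability at least $1-d^{-c}$. The implied constants depend only on $c$.
\end{theorem}

Theorem~\ref{t:ose} gives explicit constants and allows any failure probability. The
new step is a splitting of the embedding into just two operators, one of which is an
isometry up to a small error (Lemma~\ref{l:main}). The only tools are orthogonal
projections and the inequalities of Cauchy--Schwarz, Bessel and Markov.

\subsection{Further Related Work.}

The closest work is Heidary's \cite{Hei26}, and two of our ideas appear there first.
One is to view the embedding error as a multiplication operator, which needs to be
bounded only on functions of low degree. The other is that the dimension and the degree
should enter this bound additively. Our Lemma~\ref{l:rem} is the counterpart of his
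shared-factor bound. His proof couples the embedding to a matrix with independent
entries and represents each entry by a $3\times3$ Jacobi matrix. It then expands each
summand of the error into sixteen operator products, sorts them into three bands, and
estimates the resulting light, heavy and mixed families. We work with the embedding
itself, and two estimates replace all of these steps. The leading constants $1356$ and
$306456$ in his bounds on $s$ and $m$ become $8$ and $64$.

Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW26} develop the operator
viewpoint for Gaussian matrix series. They commute creation and annihilation operators
and bound the transposed cross terms by Cauchy--Schwarz. Our treatment of cross terms is
a discrete version of that calculation. The exchange identity behind it is familiar
from Malliavin calculus; see \cite{DH19} for the case of independent variables.

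Lower bounds on $m$ and $s$ are given in \cite{NN14}. For the lower inequality in
\eqref{eq:se} alone, Tropp \cite{Tro26} obtained the conjectured parameters with complex
signs, and Beretta et al.\ \cite{BBG26} showed that $s=O(\sqrt{\log d})$ already gives a
constant lower bound when $m=O(d)$.

\section{Main Results and Techniques.}

\subsection{Main Result.}

We use the same distribution as \cite{CDD26,Hei26}, known as OSNAP or SparseStack
\cite{KN14,NN13}. Its rows are divided into $s$ blocks of size $b=m/s$. Within each
block, every column has a single entry $\pm1/\sqrt s$ in a random position
(Definition~\ref{d:osnap}).

\begin{theorem}[High Probability Bound for OSNAP]\label{t:ose}
Let $\varepsilon,\delta\in(0,1)$, let $U\in\R^{n\times d}$ satisfy $U^TU=I_d$, and let
$k$ be the least even integer with $k\ge\log_2(d/\delta)$. If $\Pi$ is an $m\times n$
OSNAP matrix with $s$ non-zeros per column, where
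\[
 m\ge\frac{64(d+k)}{\varepsilon^2}\qquad\text{and}\qquad s\ge\frac{8k}{\varepsilon},
\]
then $\Pb\big(\norm{(\Pi U)^T\Pi U-I_d}_{\op}\le\varepsilon\big)\ge1-\delta$.
\end{theorem}

On this event the singular values of $\Pi U$ lie in
$[\sqrt{1-\varepsilon},\sqrt{1+\varepsilon}]\subseteq[1-\varepsilon,1+\varepsilon]$.
Theorem~\ref{t:ose} therefore also contains the family of trade-offs in
\cite[Theorem 2.1]{CDD26}, all of which require at least a large constant times
$(d+\log(d/\delta))/\varepsilon^2$ rows and $\log(d/\delta)/\varepsilon$ non-zeros per
column.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\delta=d^{-c}$, so that $k=O(\log d)$. Take $s=\lceil8k/\varepsilon\rceil$, and let
$m$ be the least multiple of $s$ with $m\ge64(d+k)/\varepsilon^2$. Then
$m=O(d/\varepsilon^2)$. Given $A$, apply Theorem~\ref{t:ose} to a matrix $U$ whose range
contains that of $A$.
\end{proof}

\subsection{Overview of the Techniques.}

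Let $M=(\Pi U)^T\Pi U-I_d$. The moment $\E\Tr M^k$ is the sum of the mean squares of the
vectors $M^{k/2}e_l$, and these are polynomials of degree at most $k$ in the entries of
$\Pi$. It is therefore enough to show that
\[
 \E|\Pi Uf|^2\approx\E|f|^2
\]
for every vector $f\in\R^d$ that depends on $\Pi$ with degree at most $k$.

The vector $\sqrt s\,\Pi Uf$ is a sum with one term for each non-zero entry of $\Pi$.
We average each term over the sign and position of its own entry. The averages add up to
a remainder $Df$, and the centered terms add up to a main term $Cf$. We prove that
\[
 \big|\,\E|Cf|^2-s\,\E|f|^2\big|\le k\,\E|f|^2
 \qquad\text{and}\qquad
 \E|Df|^2\le\frac{d+k}{b}\,\E|f|^2 .
\]
After division by $s$, the two relative errors are $k/s$ and $\sqrt{(d+k)/m}$. Making
each of them $O(\varepsilon)$ gives exactly the conjectured sparsity and dimension.

\subsection{Outline of the Paper.}

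Section~\ref{s:prelim} fixes notation and proves two standard facts.
Sections~\ref{s:main} and~\ref{s:rem} estimate $Cf$ and $Df$. Section~\ref{s:final}
deduces Theorem~\ref{t:ose}.

\section{Preliminaries.}\label{s:prelim}

\subsection{Notation.}

We write $[n]=\{1,\dots,n\}$ and let $e_1,e_2,\dots$ be the standard basis vectors. The
trace $\Tr$ is unnormalized. For random vectors or scalars $f,g$ we set
\[
 \ip{f,g}=\E[f^Tg],\qquad \norm f^2=\E|f|^2 .
\]
The matrix $U\in\R^{n\times d}$ is fixed, with $U^TU=I_d$ and rows $u_1^T,\dots,u_n^T$.
Thus $|Uv|=|v|$ for all $v$, $\sum_i|u_i|^2=d$, and $0\preceq UU^T\preceq I_n$.

\subsection{Oblivious Subspace Embeddings.}

\begin{definition}[OSNAP]\label{d:osnap}
Let $m=sb$, and divide $[m]$ into consecutive blocks $B_1,\dots,B_s$ of size $b$. For
$a=(\gamma,i)\in[s]\times[n]$, let $z_a=z_{\gamma i}\in\R^m$ be independent random
vectors, with $z_{\gamma i}$ uniform on $\{\pm e_r:r\in B_\gamma\}$. The OSNAP matrix is
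\[
 \Pi=\frac1{\sqrt s}\,S,\qquad\text{where}\quad S=\sum_{\gamma=1}^s\sum_{i=1}^n z_{\gamma i}e_i^T .
\]
\end{definition}

The coordinates of $z_{\gamma i}$ in $B_\gamma$ are the entries $S_{ri}$,
$r\in B_\gamma$. They satisfy
\begin{equation}\label{eq:cov}
 |z_{\gamma i}|=1,\qquad \E S_{ri}=0,\qquad
 \E[S_{ri}S_{ti}]=\tfrac1b\mathbf 1_{r=t}\quad(r,t\in B_\gamma).
\end{equation}
From now on, all random objects are functions of the $z_a$. Such a function has
\emph{degree at most $k$} if it is a sum of functions that each depend on at most $k$ of
the $z_a$.

\subsection{Basic Facts on Averaging.}

Let $P_a$ be the operator that averages over $z_a$ with all other variables fixed, and
let $Q_a=I-P_a$. Both act on vectors coordinatewise, and both commute with
multiplication by anything that does not depend on $z_a$. By independence, all the $P_a$
and $Q_a$ are mutually commuting orthogonal projections for $\ip{\cdot,\cdot}$. Hence
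they can be exchanged across an inner product:
\begin{equation}\label{eq:swap}
 \ip{P_af,P_{a'}g}=\ip{P_{a'}f,P_ag},\qquad \ip{Q_af,Q_{a'}g}=\ip{Q_{a'}f,Q_ag}.
\end{equation}
The first fact below is the usual bound on total influence; see \cite[Chapter 8]{OD14}.

\begin{lemma}\label{l:deg}
If $f$ has degree at most $k$, then $\sum_a\norm{Q_af}^2\le k\norm f^2$.
\end{lemma}

\begin{proof}
For $T\subseteq[s]\times[n]$ let $f_T=\prod_{a\in T}Q_a\prod_{a\notin T}P_a\,f$. These
functions are orthogonal, $f=\sum_Tf_T$, and $Q_af=\sum_{T\ni a}f_T$. A function of at
most $k$ variables is annihilated by any product of more than $k$ distinct $Q_a$, so
$f_T=0$ when $|T|>k$. Thus
$\sum_a\norm{Q_af}^2=\sum_T|T|\,\norm{f_T}^2\le k\norm f^2$.
\end{proof}

\begin{lemma}\label{l:bessel}
Every random scalar $\phi$ satisfies $\norm{P_a(z_a\phi)}^2\le\frac1b\norm{Q_a\phi}^2$.
\end{lemma}

\begin{proof}
Since $\E z_a=0$, we have $P_a(z_a\phi)=P_a(z_aQ_a\phi)$. Let $a=(\gamma,i)$ and fix all
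variables other than $z_a$. By \eqref{eq:cov}, the functions $\sqrt b\,S_{ri}$,
$r\in B_\gamma$, are orthonormal. Bessel's inequality gives
$b\,|P_a(z_aQ_a\phi)|^2\le P_a\big[(Q_a\phi)^2\big]$. Now take expectations.
\end{proof}

\section{Bound for the Main Term.}\label{s:main}

For a random vector $f\in\R^d$ put $y=Uf$, so that $y_i=u_i^Tf$ and
$SUf=\sum_{\gamma,i}z_{\gamma i}y_i$. Since $Q_a+P_a=I$,
\begin{equation}\label{eq:split}
 SUf=Cf+Df,\qquad\text{where}\quad
 Cf=\sum_{\gamma,i}Q_{\gamma i}(z_{\gamma i}y_i),\quad
 Df=\sum_{\gamma,i}P_{\gamma i}(z_{\gamma i}y_i).
\end{equation}

\begin{lemma}[Main Term]\label{l:main}
If $f$ has degree at most $k$, then $\big|\,\norm{Cf}^2-s\norm f^2\big|\le k\norm f^2$.
\end{lemma}

\begin{proof}
The vector $C_\gamma f=\sum_iQ_{\gamma i}(z_{\gamma i}y_i)$ is supported in $B_\gamma$,
so $\norm{Cf}^2=\sum_\gamma\norm{C_\gamma f}^2$. Fix $\gamma$, drop it from the
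subscripts of $z$, $P$ and $Q$, and expand
\[
 \norm{C_\gamma f}^2=\sum_{i,j}\ip{Q_i(z_iy_i),Q_j(z_jy_j)}.
\]
As $|z_i|=1$, the term with $i=j$ equals $\norm{y_i}^2-\norm{P_i(z_iy_i)}^2$. By
Lemma~\ref{l:bessel}, this differs from $\norm{y_i}^2$ by at most $\norm{Q_iy_i}^2$.
For $i\ne j$, we exchange the projections by \eqref{eq:swap} and use that $z_i$ does not
depend on $z_j$:
\[
 \big|\ip{Q_i(z_iy_i),Q_j(z_jy_j)}\big|=\big|\ip{z_iQ_jy_i,\,z_jQ_iy_j}\big|
 \le\tfrac12\norm{Q_jy_i}^2+\tfrac12\norm{Q_iy_j}^2 .
\]
Adding these bounds over $i$ and $j$, and using that $U$ is an isometry, we get
\[
 \big|\,\norm{C_\gamma f}^2-\norm f^2\big|\le\sum_{i,j}\norm{Q_{\gamma j}y_i}^2
 =\sum_j\norm{Q_{\gamma j}f}^2 .
\]
Sum over $\gamma$ and apply Lemma~\ref{l:deg}.
\end{proof}

\section{Bound for the Remainder.}\label{s:rem}

\begin{lemma}[Remainder]\label{l:rem}
If $f$ has degree at most $k$, then $\norm{Df}^2\le\frac{d+k}{b}\norm f^2$.
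\end{lemma}

\begin{proof}
Let $g=Df$. Multiplying a function by $z_a$ and then averaging over $z_a$ creates no
dependence on a new variable, so $g$ also has degree at most $k$. Since each $P_a$ is
self-adjoint,
\[
 \norm g^2=\ip{g,Df}=\ip{h,f},\qquad\text{where}\quad
 h=\sum_{\gamma,i}u_i\,\phi_{\gamma i},\quad
 \phi_{\gamma i}=z_{\gamma i}^TP_{\gamma i}g=\sum_{r\in B_\gamma}S_{ri}\,P_{\gamma i}g_r .
\]
By Cauchy--Schwarz, it suffices to show that $\norm h^2\le\frac{d+k}b\norm g^2$. We
expand
\[
 \norm h^2=\sum_{a=(\gamma,i)}\ \sum_{a'=(\gamma',j)}(u_i^Tu_j)\,\ip{\phi_a,\phi_{a'}} .
\]

\smallskip\noindent\textbf{Step 1: diagonal terms.}
The vector $P_ag$ is independent of $z_a$. Hence \eqref{eq:cov} gives
$\norm{\phi_a}^2=\frac1b\sum_{r\in B_\gamma}\norm{P_ag_r}^2
\le\frac1b\sum_{r\in B_\gamma}\norm{g_r}^2$. Since $\sum_i|u_i|^2=d$, the terms with
$a=a'$ add up to at most $\frac db\norm g^2$.

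\smallskip\noindent\textbf{Step 2: off-diagonal terms.}
For $r\in B_\gamma$ and a random scalar $\psi$, write
$\partial_{ri}\psi=P_{\gamma i}(S_{ri}\psi)$. This is the $r$th coordinate of
$P_{\gamma i}(z_{\gamma i}\psi)$. Let $a\ne a'$, $r\in B_\gamma$ and $t\in B_{\gamma'}$.
Then $S_{tj}$ commutes with $P_a$ and $S_{ri}$ commutes with $P_{a'}$. Regrouping the
four scalar factors and then applying \eqref{eq:swap}, we find
\[
 \ip{S_{ri}P_ag_r,\,S_{tj}P_{a'}g_t}=\ip{P_a(S_{tj}g_r),\,P_{a'}(S_{ri}g_t)}
 =\ip{\partial_{tj}g_r,\,\partial_{ri}g_t}.
\]
The terms with $a\ne a'$ therefore add up to
\begin{equation}\label{eq:off}
 \sum_{r,t\in[m]}\ \sum_{i,j\in[n]}K^{rt}_{ij}\,\ip{\partial_{tj}g_r,\,\partial_{ri}g_t}.
\end{equation}
Here $K^{rt}$ is $UU^T$ when $r,t$ lie in different blocks, and is $UU^T$ minus its
diagonal part when they lie in the same block. Both $UU^T$ and its diagonal part lie
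between $0$ and $I_n$, so $\norm{K^{rt}}_{\op}\le1$ in either case. The inner sum in
\eqref{eq:off} is thus at most
$\frac12\sum_j\norm{\partial_{tj}g_r}^2+\frac12\sum_i\norm{\partial_{ri}g_t}^2$.
By symmetry in $r$ and $t$, followed by Lemmas~\ref{l:bessel} and~\ref{l:deg},
\eqref{eq:off} is at most
\[
 \sum_{r}\sum_{t,j}\norm{\partial_{tj}g_r}^2=\sum_r\sum_a\norm{P_a(z_ag_r)}^2
 \le\frac1b\sum_a\norm{Q_ag}^2\le\frac kb\norm g^2 .
\]
Together with Step 1, this gives the required bound on $\norm h^2$.
\end{proof}

\section{Final Results for OSE.}\label{s:final}

We first pass from low-degree vectors to trace moments.

\begin{lemma}\label{l:mom}
Let $k\ge2$ be even, and let $M$ be a symmetric $d\times d$ random matrix whose entries
have degree at most $2$. If $|\ip{f,Mf}|\le\eta\norm f^2$ for all $f$ of degree at most
$k$, then $\E\Tr M^k\le d\,\eta^k$.
\end{lemma}

\begin{proof}
The random vectors of degree at most $k$ form a finite-dimensional inner product space,
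on which $\ip{f',Mf}$ is a symmetric bilinear form. By the spectral theorem,
$|\ip{f',Mf}|\le\eta\norm{f'}\norm f$ on this space. For $l\in[d]$, the vector $M^je_l$
has degree at most $2j$. So for $1\le j\le k/2$,
\[
 \norm{M^je_l}^2=\ip{M^je_l,\,M(M^{j-1}e_l)}\le\eta\,\norm{M^je_l}\,\norm{M^{j-1}e_l}.
\]
By induction $\norm{M^{k/2}e_l}\le\eta^{k/2}$, and hence
$\E\Tr M^k=\sum_l\norm{M^{k/2}e_l}^2\le d\,\eta^k$.
\end{proof}

\begin{theorem}[Trace Moments for OSNAP]\label{t:mom}
Let $k\ge2$ be even, and put $\alpha=k/s$ and $\beta=\sqrt{(d+k)/m}$. Then
$M=(\Pi U)^T\Pi U-I_d$ satisfies
\[
 \E\Tr M^k\le d\,\eta^k,\qquad\text{where}\quad \eta=\alpha+2\beta\sqrt{1+\alpha}+\beta^2 .
\]
\end{theorem}

\begin{proof}
The entries of $M$ have degree at most $2$. Let $f$ have degree at most $k$, with
$\norm f=1$. Lemmas~\ref{l:main} and~\ref{l:rem} give
$\big|\frac1s\norm{Cf}^2-1\big|\le\alpha$ and $\frac1s\norm{Df}^2\le\beta^2$. By
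\eqref{eq:split},
\[
 |\ip{f,Mf}|=\Big|\frac{\norm{Cf+Df}^2}s-1\Big|
 \le\Big|\frac{\norm{Cf}^2}s-1\Big|+\frac{2\norm{Cf}\norm{Df}}s+\frac{\norm{Df}^2}s\le\eta .
\]
The claim follows from Lemma~\ref{l:mom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ose}]
The hypotheses say that $\alpha,\beta\le\varepsilon/8$. Then
$2\sqrt{1+\alpha}+\beta\le3$, so $\eta\le\alpha+3\beta\le\varepsilon/2$. Since $k$ is
even, $\norm M_{\op}^k\le\Tr M^k$. By Markov's inequality and Theorem~\ref{t:mom},
\[
 \Pb\big(\norm M_{\op}>\varepsilon\big)\le\varepsilon^{-k}\,\E\Tr M^k\le d\,2^{-k}\le\delta .
 \qedhere
\]
\end{proof}

\begin{remark}[Limited independence]
The function $\Tr M^k$ has degree at most $2k$. Its expectation is therefore unchanged,
and Theorem~\ref{t:ose} still holds, if the $z_a$ are only $2k$-wise independent.
\end{remark}

\begin{remark}[Sharp edges]
The same lemmas recover the spectral edges of a Gaussian matrix. Suppose that
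$d\to\infty$, $d/m\to\rho\in(0,1)$ and $s/\log d\to\infty$, and choose an even $k$ with
$\log d\ll k\ll\min\{s,d\}$. By Lemmas~\ref{l:main} and~\ref{l:rem}, every $f$ of degree
at most $k$ with $\norm f=1$ has $\big|\norm{\Pi Uf}-1\big|\le\sqrt\rho+o(1)$. So
Lemma~\ref{l:mom} applies to $(\Pi U)^T\Pi U-(1+\rho)I_d$ with $\eta=2\sqrt\rho+o(1)$.
Since $d^{1/k}\to1$, Markov's inequality places all singular values of $\Pi U$ in
$[1-\sqrt\rho-o(1),\,1+\sqrt\rho+o(1)]$ with probability $1-o(1)$.
\end{remark}

\end{document}
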